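# Acceleration and structure growth from stress-free spinning matter in Einstein–Cartan cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedmann models in which a torsion function $\phi(t)$ replaces dark energy are usually built by postulating $\phi$ and fitting the expansion rate. We derive them from a local action and extend them to inhomogeneous universes. The spin is carried by dark matter whose canonical stress vanishes on every solution. Baryons and photons are conserved, gravitational waves are luminal, and the sound speed is zero. The action contains two constants, $\lambda$ and $\gamma$. For $\gamma=1$, every $\Lambda$CDM spacetime with irrotational dark matter solves the Einstein–Cartan equations with no cosmological term while the torsion stays finite, and we give a condition under which it stays finite forever. On the data of Pereira et al. this model has a Bayesian information criterion of $1071.74$, against $1081.29$ for their best torsion function. Other values of $\gamma$ give evolving dark energy. We also show that torsion perturbations cannot be purely vectorial. In a flat dust universe such torsion freezes the lensing potential for every $\phi(t)$, in $5\sigma$ conflict with the measured integrated Sachs–Wolfe effect.

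## I. Introduction

In Einstein–Cartan theory the spin of matter determines the torsion of spacetime [1]. Homogeneity, isotropy and parity leave a single torsion function $\phi(t)$ [2], and Kranas et al. showed that it can accelerate the expansion [3]. Pereira, Lima, Jesus and Holanda [4] compared four choices of $\phi$ with supernova and $H(z)$ data. Their best choice,

$$\phi=-\alpha H\,(\rho_m/\rho_{0c})^n ,\tag{1}$$

which we call the power-law model, fits these data without dark energy. It needs four parameters, however, and the Bayesian information criterion (BIC) ranks it well below $\Lambda$CDM.

Later work has refined the comparison with data. The choice $\phi\propto H$ is bounded at the $10^{-3}$ level in fits that retain a cosmological constant [5]. Other spin histories have been confronted with DESI data [6, 7]. Most recently, Izaurieta, Lepe and Quinzacara [8] showed that only matter with spin can exchange energy with torsion, and that an exchange with photons conflicts with measurements of the CMB temperature. They left open torsion dark energy sourced by a dark sector.

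Two things are missing from these models. The first is a source, since the spin is prescribed by hand. Variational fluids with microstructure exist [9, 10], but those of Ref. [10] are generically viscous, and we know of no action for matter that sources $\phi$ while staying exactly free of stress. The second is a prediction for structure. A general perturbation formalism is available [11], but $\phi(t)$ alone does not say how the spin responds to inhomogeneity.

Here we supply both. We give an action that yields the equations of Refs. [3, 4] exactly, identify an exact nonlinear sector of its solutions, and solve for the growth of perturbations. We also show that the simplest alternative, torsion that stays vectorial, fails for every $\phi(t)$.

Several ingredients are borrowed. The dust part of the action is the Gaussian reference fluid [12], whose mimetic relative has been coupled to torsion [13]. Deformable material triads come from Obukhov and Tresguerres [9]. Two frames sharing one connection appear in Ref. [14], and our extra fields resemble Bateman's doubling of a damped system [15].

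Section II sets up the action and its field equations. Section III treats four cases and compares them with published measurements. Section IV follows the torsion in time, and Section V concludes. No new numerical fit is made.

## II. Friedmann cosmology with torsion from an action

We use signature $(-+++)$, $\epsilon_{0123}=1$ and $\kappa=8\pi G$. A ring marks Levi-Civita quantities. For a coframe $e^a$ and a Lorentz connection $\omega^{ab}$, the Lagrangian is

$$L=\frac1{4\kappa}\,\epsilon_{abcd}R^{ab}\wedge e^c\wedge e^d+L_o+L_d ,\tag{2}$$

with no cosmological term. Ordinary matter, $L_o$, depends on the metric but not on $\omega$, so its tensor $T^o_{ab}$ is conserved as in general relativity [8]. Varying the coframe at fixed $\omega$ gives $G_{ab}(\omega)=\kappa T_{ab}$, where $T_{ab}$ is the total canonical tensor.

In a Friedmann universe the torsion is $De^i=2\phi\,e^i\wedge dt$. With $b=\dot a+2\phi a$, the equations of Refs. [3, 4] read

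$$3(b^2+k)=\kappa\rho a^2,\qquad 2a\dot b+b^2+k=-\kappa pa^2 .\tag{3}$$

Our aim is a dark matter Lagrangian $L_d$ that produces $\phi$ and adds nothing to $p$.

### A. The dark matter action

Dark matter is described by a clock $\tau$ and three labels $y^m$, which together serve as coordinates, and by a unit timelike Lorentz vector $u^a$. It also carries two vector-valued one-forms orthogonal to $u^a$. These are a nondegenerate material triad $Q^a=Q^a_m dy^m$ and its conjugate $C^a=C^a_m dy^m$. With $\epsilon_{abc}=u^d\epsilon_{dabc}$, we take

$$
\begin{aligned}
L_d={}&(u_ae^a+d\tau)\wedge J+M_a\,e^a(\partial_\tau)\\
&+\frac{\epsilon_{abc}}{2\kappa}\Big[d\tau\wedge\Big(\gamma\,C^a\wedge C^b-2\,C^a\wedge Du^b-\frac\lambda3\,Q^a\wedge Q^b\Big)-DC^a\wedge Q^b\Big]\wedge Q^c .
\end{aligned}\tag{4}
$$

The three-form $J$ and the four-forms $M_a$, with $M_au^a=0$, are Lagrange multipliers. The parameter $\gamma$ is dimensionless, and $\lambda$ is a constant or a function of $\tau$. The action is local, generally covariant and Lorentz invariant. The connection enters only through $Du$ and $DC$, so the coupling is minimal.

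The second line of Eq. (4) does not contain the coframe. The first line contains only $u_ae^a$ and $e^a(\partial_\tau)$. Hence *the canonical stress of the dark matter, meaning the part of $T^d_{ab}$ orthogonal to $u$ on both indices, vanishes identically.* In particular, $\lambda$ does not appear in $G_{ab}=\kappa T_{ab}$. It can affect the metric only through torsion.

### B. Field equations

Choose the Lorentz frame $u^a=(1,0,0,0)$ and the coordinates $(\tau,y^m)$. The multipliers impose $e^0=d\tau$ and $e^i(\partial_\tau)=0$, so $\tau$ is proper time along a geodesic, irrotational flow. The seven equations obtained by varying these components of the coframe only fix the seven multipliers. The equations of $u^a$, $\tau$ and $y^m$ follow from the others by Lorentz and diffeomorphism invariance.

Write $\omega^i{}_0=A^id\tau+B^i$, with $B^i$ spatial. The rotation connection $\omega^{ij}$ defines a covariant time derivative, denoted by a dot, a spatial covariant exterior derivative $\mathsf D$, and a spatial curvature $r^{ij}$. For triples of spatial one-forms, put

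$$(X\times Y)_i=\epsilon_{ijk}X^j\wedge Y^k,\qquad X\cdot(Y\times Z)=\epsilon_{ijk}X^i\wedge Y^j\wedge Z^k,\qquad \mathsf r_i=\epsilon_{ijk}r^{jk}.$$

Both products are totally symmetric. For a matrix $N$,

$$(Ne)\times e=\tfrac12\,(\operatorname{tr}N-N^{T})\,(e\times e),\tag{5}$$

so the cross product with any triad is an invertible map.

Since $R^{0i}$ is the rotation-covariant derivative of $\omega^i{}_0$, and the spatial part of $R^{ij}$ is $r^{ij}+B^i\wedge B^j$, the gravitational and dark terms reduce to $d\tau\wedge\ell/2\kappa$, where

$$\ell=(\dot B-\mathsf DA)\cdot(e\times e)+e\cdot(\mathsf r+B\times B)-\dot C\cdot(Q\times Q)+Q\cdot\Big(\gamma\,C\times C-2\,C\times B-\frac\lambda3\,Q\times Q\Big).\tag{6}$$

Varying the spatial part of $\omega^{ij}$ gives $\mathsf De^i=A_je^j\wedge e^i$. Varying $A$ gives $\mathsf D(e\times e)=0$. Together these imply $A=0$ and $\mathsf De=0$. Varying $B$, $C$, $Q$, $e$ and $\omega^{ij}_\tau$ then gives, in this order,

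$$e\times\dot e=e\times B-Q\times C,\tag{7}$$

$$\dot Q=B-\gamma C,\tag{8}$$

$$2\dot C\times Q+2B\times C-\gamma\,C\times C+\lambda\,Q\times Q=0,\tag{9}$$

$$(2\dot B\times e+\mathsf r+B\times B)_i=-\kappa\,T^o_{ij}\,(e\times e)_j,\tag{10}$$

$$B^{[i}\wedge(e\times e)^{j]}=C^{[i}\wedge(Q\times Q)^{j]} .\tag{11}$$

No symmetry has been assumed.

By Eq. (7), $B-\dot e$ is an algebraic function of $e$, $Q$ and $C$. Equations (8) and (9) then express $\dot Q$ and $\dot C$ algebraically through $e,\dot e,Q,C$. The only second derivatives in Eq. (10) are therefore $2\ddot e\times e+\mathsf r$, exactly as in general relativity, while $Q$ and $C$ are merely transported along the flow. Thus *gravitational waves travel on the light cone of the metric, on every background and for every $\gamma$.*

### C. The homogeneous universe

Let $\theta^i$ be an orthonormal triad on a space of constant curvature $k$, so that $\mathsf r=k\,\theta\times\theta$. Set $t=\tau$ and $(e,B,Q,C)=(a,b,s,c)\,\theta$. Equations (7)–(10) become

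$$a\dot a=ab-sc,\qquad \dot s=b-\gamma c,\qquad 2s\dot c=\gamma c^2-2bc-\lambda s^2,\qquad 2a\dot b+b^2+k=-\kappa pa^2,\tag{12}$$

where $p$ is the pressure of ordinary matter. The $e^0$ equation is the first of Eqs. (3), and it fixes the dark matter density.

*We recover Eqs. (3) exactly, for any curvature and any ordinary matter, with*

$$\phi=\frac{sc}{2a^2}.\tag{13}$$

Dark matter alone exchanges energy with the torsion, as Ref. [8] requires.

### D. Linear perturbations

Consider a flat background at times when ordinary matter is dust, and choose the rotation gauge $\omega^{ij}_\tau=0$. Write $e^i=(a\,\delta_{ij}+\delta a_{ij})\,dy^j$, and similarly for $B$, $Q$ and $C$. The spatial metric is $a^2(\delta_{ij}+2h_{ij})$, with $h_{ij}=\delta a_{(ij)}/a$.

In three dimensions the curvature is fixed by the Schouten tensor $P_{ij}$, the Ricci tensor minus one quarter of its trace times the metric. To first order, $\mathsf r=dy\times(2P\,dy)$. Every other product in Eqs. (7)–(10) linearises to $dy\times(\cdots)$, with the same coefficients as its scalar counterpart in Eq. (12). We may cancel $dy\times$ by Eq. (5).

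It follows that *the matrices $\delta a,\delta b,\delta s,\delta c$ obey, entry by entry, the linearisation of the background system (12), with*

$$\delta k\ \longrightarrow\ 2P_{ij}.\tag{14}$$

The constraint (11) involves only their antisymmetric parts.

For scalar modes, $h_{ij}=\zeta\delta_{ij}+\partial_i\partial_jE$ and $P_{ij}=-\partial_i\partial_j\zeta$. The $\delta_{ij}$ parts obey the linearised system with $\delta k=0$. The $\partial_i\partial_j$ parts obey it with $\delta k=-2\zeta$. No wavenumber appears, so *the sound speed is zero and there is no scalar gradient instability.*

At $k=0$, Eqs. (12) are invariant under a common rescaling of $a,b,s,c$. A time-independent $\zeta$ therefore solves the first system. This gives the adiabatic mode at every wavelength:

$$E=D_+(t)\,\zeta,\qquad D_+=-2\,\partial_k\ln a(t;k)\big|_{k=0}.\tag{15}$$

Here $a(t;k)$ is the family of backgrounds with a common leading behaviour $a\propto t^{2/3}$ as $t\to0$. Relating growth to a change of curvature is an old idea [16]. In this theory it is exact on all scales.

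The density contrast of comoving baryons is $-D_+\nabla^2\zeta$. The Newtonian-gauge potentials are [17]

$$\Phi=-\zeta\,\partial_t(a^2\dot D_+),\qquad \Psi=-\zeta\,(1-a^2H\dot D_+).\tag{16}$$

## III. Constraints from observational data

Case I is the direct inhomogeneous extension of the models of Ref. [4] and does not use our action. Cases II–IV follow from Eq. (4).

### A. Case I: vectorial torsion with arbitrary $\phi(t)$

Suppose that the torsion keeps its background form, $De^a=e^a\wedge v$, where the one-form $v$ is an arbitrary perturbation of $2\phi\,dt$. Let $T_{ab}$ be a sum of dust terms, which may have different velocities and may exchange energy in any way.

The first Bianchi identity gives $R^a{}_b\wedge e^b=-e^a\wedge dv$. Contracting it shows that $G_{[ab]}$ is a nonzero multiple of $(dv)_{ab}$. Since $T_{ab}$ is symmetric, $v=d\sigma$ locally. The coframe $e^\sigma e^a$ is then torsion-free, and

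$$\mathring G_{\mu\nu}[\tilde g]=\kappa T_{\mu\nu},\qquad \tilde g=e^{2\sigma}g .\tag{17}$$

This conformal property of gradient torsion is known [18].

In conformal time $\eta$, the expansion rate of $\tilde g$ is $b$. For $k=p=0$, Eq. (3) gives $b=2/\eta$, whatever $\phi(t)$ is. The potentials of $\tilde g$ are $\tilde\Phi=\Phi+\delta\sigma$ and $\tilde\Psi=\Psi-\delta\sigma$. Dust has no stress at first order, so the spatial Einstein equations [17] give $\tilde\Phi=\tilde\Psi$ and $\tilde\Phi''+(6/\eta)\tilde\Phi'=0$. Hence

$$\Phi+\Psi=c_1(\mathbf y)+c_2(\mathbf y)\,\eta^{-5}.\tag{18}$$

The second term is the usual decaying mode of the matter era and is negligible at low redshift. Thus *in a flat dust universe with vectorial torsion the lensing potential is frozen, for every torsion function and every energy exchange.*

The late integrated Sachs–Wolfe signal, $\int(\Phi+\Psi)'\,d\eta$, therefore vanishes. Stölzner et al. [19] measure its amplitude to be $1.51\pm0.30$ in units of the $\Lambda$CDM prediction. Zero is excluded at $5\sigma$. Similar reasoning has been applied to self-acceleration in scalar–tensor gravity [20].

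Assigning the energy exchange to dark matter, which removes the temperature problem of Ref. [8], does not help here. A flat model with stress-free matter needs torsion perturbations that are not vectorial.

### B. Case II: $\gamma=1$ and constant $\lambda$

For $\gamma=1$, Eqs. (7) and (8) give

$$\dot\Delta=2B\times(e-Q),\qquad \Delta\equiv e\times e-Q\times Q=(e+Q)\times(e-Q).\tag{19}$$

Near $Q=e$, the sum $e+Q$ is a triad, so this is a linear homogeneous equation for $\Delta$. If $Q=e$ at one time, then $Q=e$ at all times.

In that sector put $K=B-C$. Equation (7) gives $\dot e=K$, and Eq. (11) makes the matrix $K_{ij}$ symmetric. So $K$ is the extrinsic curvature of the slices, $(K,\omega^{ij})$ is the Levi-Civita connection, and $C$ is the contorsion. Subtracting Eq. (9) from Eq. (10) eliminates $C$:

$$(2\dot K\times e+\mathsf r+K\times K)_i=(\lambda\delta_{ij}-\kappa T^o_{ij})\,(e\times e)_j .\tag{20}$$

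These are the spatial Einstein equations with a cosmological term $\lambda$. Consequently

$$\mathring G_{ab}+\lambda g_{ab}-\kappa T^o_{ab}=\kappa\,(\mu\,u_au_b+2u_{(a}j_{b)})\tag{21}$$

for some scalar $\mu$ and some vector $j$ orthogonal to $u$.

The flow is geodesic, and $\partial_a\lambda$ is zero or parallel to $u_a$. The spatial part of the divergence of Eq. (21) therefore reads $\dot j+(\operatorname{tr}K)\,j+Kj=0$. If the usual momentum constraint $j=0$ holds initially, it holds always. For constant $\lambda$, Eq. (21) is then the $\Lambda$CDM field equation, with $\Lambda=\lambda$ and cold dark matter density $\mu$.

Conversely, take any $\Lambda$CDM solution with irrotational dark matter, written in comoving synchronous coordinates. Set $Q=e$ and $B=K+C$, and let $C$ solve

$$2\dot C\times e+2K\times C+C\times C+\lambda\,e\times e=0 .\tag{22}$$

This is an ordinary differential equation along each flow line, with free initial data. Equations (7), (8) and (11) hold at once. Equation (22) is Eq. (9), and adding it to Eq. (20) gives Eq. (10).

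We have proved the main result. *Every $\Lambda$CDM spacetime with irrotational dark matter and arbitrary spinless ordinary matter solves the Einstein–Cartan theory (2), (4) with $\gamma=1$, for as long as the solution of Eq. (22) is finite. Conversely, every solution that starts with $Q=e$ and $j=0$ has a $\Lambda$CDM metric.* Section IV gives a condition for $C$ to stay finite forever.

Small departures from the two initial conditions die out. Around a Friedmann background, Eq. (19) becomes $\dot\Delta=(b/a)\Delta$, so

$$\Delta/a^2\propto a^{-1}\exp\Big(2\int\phi\,dt\Big),\qquad |j|\propto a^{-4}.\tag{23}$$

For $\phi\le0$, the mismatch between the triads decays at least as fast as $1/a$.

Ordinary matter sees only the metric. This sector therefore shares with $\Lambda$CDM its nucleosynthesis, CMB spectra, acoustic scale, lensing and growth, to all orders of perturbation theory. Its integrated Sachs–Wolfe amplitude is unity, $1.7\sigma$ from the value quoted above.

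### C. Case III: $\gamma=1$ and $\lambda=\lambda(\tau)$

Take any solution of Eqs. (3) whose pressure comes from ordinary matter, and define

$$\lambda(t)=-4\,(\dot\phi+2H\phi+\phi^2).\tag{24}$$

Then $s=a$ and $c=2\phi a$ solve Eqs. (12). So *every such torsion history, including the power-law model, is a solution of an action of the form (4).*

The derivation of Eq. (21) applies unchanged. The metric is now that of the zero-sound-speed fluid of Ref. [21], and the background obeys $2\dot H+3H^2+k/a^2=\lambda(t)$ in the dust era. Differentiating with respect to $k$ gives $\ddot D_++3H\dot D_+=a^{-2}$. Equations (15) and (16) yield

$$\dot D_+=\frac1{a^3}\int_0^ta\,dt,\qquad \Phi=\Psi=-\zeta F,\qquad F=1-\frac Ha\int_0^ta\,dt .\tag{25}$$

The potential decays whenever the deceleration parameter $q$ falls monotonically from $1/2$ and remains above $-2$. To see this, put $n_F=F-(1+q)/(2+q)$, which vanishes at early times. Then

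$$\frac{dF}{d\ln a}=-(2+q)\,n_F,\qquad \frac{dn_F}{d\ln a}+(2+q)\,n_F=-\frac{dq/d\ln a}{(2+q)^2}.$$

The second equation gives $n_F>0$, and the first shows that $F$ decreases.

For the flat power-law model, let $\xi=2\alpha(\rho_m/\rho_{0c})^n$. Equations (3) give $d\ln\rho_m/d\ln a=\xi-3$ and $H\propto\sqrt{\rho_m}/(1-\xi)$. Hence

$$q=\frac{1-\xi}2+\frac{n\,\xi\,(3-\xi)}{1-\xi}.\tag{26}$$

For the fitted signs, $\alpha>0$ and $n<0$, the variable $\xi$ grows from zero and $q$ decreases. The same background that has a frozen potential in Case I thus has a decaying one here, which is the sign required by observation.

### D. Case IV: constant $\lambda>0$ and arbitrary $\gamma>0$

For $\gamma\ne1$ the model departs from $\Lambda$CDM. Take $k=p=0$ and define $U=b/s$, $V=-\gamma c/s$ and $x=a/s$. Equations (12) become

$$\dot U=-U^2\Big(1+\frac1{2x}\Big)-UV,\qquad \dot V=\frac{\gamma\lambda}2-\frac32V^2-2UV,\qquad \dot x=U(1-x)+V\Big(\frac1{\gamma x}-x\Big),\tag{27}$$

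with $H=U/x-2\phi$ and $2\phi=-V/(\gamma x^2)$.

Start from any data with $U>0$, $V\ge0$ and $x>0$, and put $H_\infty=\sqrt{\gamma\lambda/3}$. Since $\dot U\le-U^2$, the variable $U$ decreases to zero. The variable $V$ stays positive and bounded, because $\dot V>0$ at $V=0$ and $\dot V<0$ for $V>H_\infty$. The variable $x$ cannot leave the smallest interval containing $1$, $\gamma^{-1/2}$ and its initial value, because both terms of $\dot x$ point inward at the ends.

The solution therefore exists for all future times. As $U\to0$, the second equation forces $V\to H_\infty$, and the third then forces $x\to\gamma^{-1/2}$. Hence *the universe expands forever with negative torsion and approaches de Sitter space, with $H\to H_\infty$ and $\phi\to-H_\infty/2$.*

At early times, use the variables $(Ut,\,x,\,Vt,\,\lambda t^2)$ and the time $\ln t$. The matter era is the fixed point $(2/3,1,0,0)$. Its Jacobian is triangular, with eigenvalues $-1$, $-2/3$, $-1/3$ and $2$. Exactly one solution with $\lambda>0$ leaves this point, and nearby solutions are attracted to it. It is analytic in $\lambda t^2$, and substitution gives

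$$\phi=-\frac3{28}\lambda t+\dots,\qquad x=1+\frac9{112}(1-\gamma)\lambda t^2+\dots\tag{28}$$

From Eqs. (12), $(-2sc)^{\boldsymbol\cdot}=\lambda s^2+\gamma c^2$. Differentiating the first of Eqs. (12) then gives

$$2\dot H+3H^2=\frac\lambda{x^2}+4\phi^2(\gamma x^2-1)=\lambda\Big[1-\frac{81}{392}(1-\gamma)\lambda t^2+\dots\Big].\tag{29}$$

An observer using general relativity would interpret the right side as $-\kappa p_X$ for a dark energy component $X$. Its conservation law gives $\kappa\rho_X=\lambda[1-\frac{81}{784}(1-\gamma)\lambda t^2+\dots]$. Since $\Omega_X=\frac34\lambda t^2+\dots$, we obtain

$$1+w_X=\frac{27}{196}\,(1-\gamma)\,\Omega_X+O(\Omega_X^2).\tag{30}$$

Dark energy thaws from $w=-1$ for $\gamma<1$ and begins as a phantom for $\gamma>1$. To first order in $\lambda$, the function $a(t;k)$ is independent of $\gamma$. By Eqs. (15) and (16), the potentials therefore start to decay exactly as in $\Lambda$CDM.

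Table I compares the models on the 1099 supernova and $H(z)$ points of Ref. [4]. Case II has the $\Lambda$CDM likelihood, so its entries are the $\Lambda$CDM values published there. Case IV contains flat Case II, which gives the bounds in the last row.

| Model | Parameters | $\chi^2_{\min}$ | AIC | BIC |
|---|---|---|---|---|
| Power-law model [4] | 4 | 1053.28 | 1061.28 | 1081.29 |
| Case II, flat | 2 | 1057.74 | 1061.74 | 1071.74 |
| Case II, curved | 3 | 1055.15 | 1061.15 | 1076.16 |
| Case IV, flat | 3 | $\le1057.74$ | $\le1063.74$ | $\le1078.75$ |

*Table I. Fit statistics inherited from Table V of Ref. [4]. AIC is the Akaike information criterion.*

Flat Case II lowers the BIC of the best torsion model by $9.55$. With curvature allowed, it improves on that model under both criteria.

## IV. Torsion evolution and transition redshift

For flat Case II with dust, the solution that leaves the matter era has $b=2/\eta$, so $\phi=1/(a\eta)-H/2$. Evaluating the $\Lambda$CDM conformal time gives

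$$\frac\phi H=-\frac12\left[1-\frac1{{}_2F_1\!\left(\tfrac12,1;\tfrac76;\lambda/3H^2\right)}\right].\tag{31}$$

Reference [4] finds $\lambda/3H_0^2=0.722$ for this expansion history. The series then sums to about $1.70$, so $\phi_0\simeq-0.21H_0$. Acceleration begins at $z_t=(2\times0.722/0.278)^{1/3}-1\simeq0.73$.

It remains to control the torsion in an inhomogeneous universe. Write $C^i=\mathsf C_{ij}e^j$, and define a symmetric product of matrices by $(Xe)\times(Ye)=((X\star Y)e)\times e$. It satisfies $X\star1=X$. Equation (22) becomes the matrix Riccati equation

$$\dot{\mathsf C}+\mathsf CK+K\star\mathsf C+\tfrac12\,\mathsf C\star\mathsf C+\tfrac\lambda2\,1=0 .\tag{32}$$

We need one estimate in the Frobenius norm. By Eq. (5), $N=X\star X$ satisfies $\operatorname{tr}N-N^T=2\operatorname{cof}X$. The left side has norm at least $|N|$. Singular values give $|\operatorname{cof}X|\le|X|^2/\sqrt3$. Polarising and rescaling,

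$$|X\star Y|\le\frac2{\sqrt3}\,|X||Y|\le\frac65\,|X||Y| .\tag{33}$$

Split $K=H\,1+S$, where $H$ is now the local expansion rate and $S$ is the shear. Let $H_\infty=\sqrt{\lambda/3}$, and suppose that along a flow line

$$H\ge\frac{19}{20}H_\infty,\qquad |S|\le\frac H{20}.\tag{34}$$

Flat $\Lambda$CDM satisfies both conditions strictly. Write $\mathsf C=f\,1+Z$, with

$$\dot f=-2Hf-\tfrac12f^2-\tfrac32H_\infty^2,\qquad \dot Z=-(2H+f)Z-2fS-ZS-S\star Z-\tfrac12Z\star Z .\tag{35}$$

At $f=0$ we have $\dot f<0$. At $f=-\frac65H_\infty$ we have $\dot f\ge(2.28-2.22)H_\infty^2>0$. So $f$ remains in $[-\frac65H_\infty,0]$ if it starts there. On the sphere $|Z|=H_\infty/2$, Eqs. (33)–(35) give

$$\frac1{H_\infty}\frac{d|Z|}{d\tau}\le-H+0.6H_\infty+0.12H+0.055H+0.15H_\infty=-0.825H+0.75H_\infty<0 .\tag{36}$$

Therefore, *if Eq. (34) holds, any initial contorsion with $-\frac65H_\infty\le f\le0$ and $|Z|\le H_\infty/2$ remains within these bounds.* For such spacetimes the equivalence of Case II holds for all future time.

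Equation (35) also shows how the model escapes Case I. To first order,

$$\dot Z+2(H+\phi)Z=-4\phi\,S .\tag{37}$$

The shear of growing structure generates a trace-free contorsion, which vectorial torsion cannot have.

## V. Conclusion

The proposal that torsion drives the cosmic acceleration [3, 4] can be made into a Lagrangian theory with definite predictions for structure. The action (4) describes stress-free spinning dark matter and can realise any of the torsion histories considered above. It conserves baryons and photons, and it has luminal gravitational waves and zero sound speed.

For $\gamma=1$ it reproduces $\Lambda$CDM spacetimes nonlinearly, with two background parameters and a lower BIC than every torsion model of Ref. [4]. For $\gamma\neq1$ it predicts the evolution (30). Purely vectorial torsion in a flat dust universe is excluded by the integrated Sachs–Wolfe effect, whatever its time dependence.

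The result has limits. The action is an effective classical description, and $\lambda$ must be chosen as small as the observed $\Lambda$. At $\gamma=1$ the model matches $\Lambda$CDM and does not outperform it. The flow is single-stream, and the torsion may diverge in collapsing regions. The energy of the $(Q,C)$ sector is not bounded below, so we make no claim about quantum stability. A fit of $\gamma$ to current data, for which Eqs. (15) and (27) give the background and the late-time growth, is left for future work.
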